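\documentclass[twoside,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{main}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{qu}[equation]{Question}
\newtheorem{ex}[equation]{Example}

\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Ad}{\operatorname{\mathsf{Ad}}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Hyp}{\mathsf{Hyp}}
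\newcommand{\N}{\mathsf{N}}
\newcommand{\Sim}{\mathbf{Sim}}
\newcommand{\PSim}{\mathbf{PSim}}
\newcommand{\Iso}{\mathbf{Iso}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\s}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\mg}[1]{{#1}^{\times}}
\newcommand{\sq}[1]{{#1}^{\times 2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\la\!\la}
\newcommand{\rra}{\ra\!\ra}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Rationality for totally decomposable involutions]{Rationality and \texorpdfstring{$R$}{R}-triviality for totally decomposable algebras with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the group of proper projective similitudes of a totally decomposable algebra with orthogonal or symplectic involution, in characteristic different from $2$.
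In index at most $4$ we show that it is rational, except for nonhyperbolic orthogonal involutions of index $4$ and degree $8$ modulo $16$, for which it is never $R$-trivial.
In arbitrary index, the group is $R$-trivial when the square of the index divides the degree. It is not $R$-trivial when the involution is orthogonal and nonhyperbolic, $8$ divides the degree and $4$ does not divide the coindex.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E04, 11E57, 11E81, 14E08, 20G15
\end{abstract}

\maketitle

\section{Introduction}

The first adjoint semisimple groups that are not rational were found by Merkurjev \cite{Mer96}.
The obstruction comes from $R$-equivalence.
A connected linear algebraic group $\mc{G}$ over a field $K$ is \emph{$R$-trivial} if $\mc{G}(F)/R$ is trivial for all field extensions $F/K$, and stably rational groups have this property.

Throughout, $K$ has characteristic different from $2$, and involutions are of the first kind.
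A central simple $K$-algebra with involution $(A,\s)$ gives rise to the adjoint group $\PSim^+(A,\s)$ of its proper projective similitudes.
As in \cite{AB26}, we say that $(A,\s)$ is \emph{totally decomposable} if
\begin{equation}\label{E:td}
(A,\s)\simeq\Ad(\psi)\otimes(B,\tau),\qquad (B,\tau)=\bigotimes_{i=1}^n(Q_i,\tau_i),
\end{equation}
where the $(Q_i,\tau_i)$ are quaternion algebras with involution and $\Ad(\psi)$ is the split algebra with involution adjoint to a quadratic form $\psi$ of odd dimension.

Archita and Becher proved in \cite[Cor.~4.2]{AB26} that $\PSim^+(A,\s)$ is $R$-trivial if $(A,\s)$ is totally decomposable and $\ind A\leq 2$.
They also gave orthogonal examples of degree $8$ and index $4$ where it is not.
They asked whether the group is stably rational in index at most $2$ \cite[Question~4.3]{AB26}; for split or symplectic $(A,\s)$ this follows from \cite[Prop.~7]{Mer96}.
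They further asked whether $R$-triviality always fails for nonhyperbolic orthogonal involutions of trivial discriminant, degree divisible by $8$ and index at least $4$ \cite[Question~5.4]{AB26}.

We answer the first question positively and the second negatively.
What matters is the size of the index compared with the degree.

\begin{main}[Corollaries \ref{C:rational} and \ref{C:Rtrivial}, Theorem \ref{T:negative}]
Let $(A,\s)$ be a totally decomposable $K$-algebra with involution. Let $d=\ind A$, let $N$ be the largest power of $2$ dividing $\deg A$, and let $\mc{G}=\PSim^+(A,\s)$.
\begin{enumerate}[$(a)$]
\item If $d\leq 4$, then $\mc{G}$ is rational, unless $\s$ is orthogonal and not hyperbolic and $(N,d)=(8,4)$.
\item If $\s$ is orthogonal and $N\geq d^2$, then $\mc{G}$ is $R$-trivial. The same holds if $\s$ is symplectic and either $4N\geq d^2$ or $d\leq 8$.
\item If $\s$ is orthogonal and not hyperbolic and $8\leq N\leq 2d$, then $\mc{G}$ is not $R$-trivial.
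\end{enumerate}
\end{main}

Parts $(a)$ and $(c)$ settle the case of index at most $4$, where rationality and $R$-triviality turn out to be equivalent.
They also settle all orthogonal cases with $N\leq 16$.
In any given index, $\mc{G}$ is rational once $N$ is large enough (Corollary~\ref{C:rational}).
We do not obtain a full classification in higher index.
For nonhyperbolic $\s$, we leave $R$-triviality undecided in the orthogonal case when $4d\leq N<d^2$, and in the symplectic case when $d\geq 16$ and $4N<d^2$.

By triality, the theorem determines exactly which $8$-dimensional quadratic forms of trivial discriminant give a rational, or an $R$-trivial, adjoint group (Corollary~\ref{C:dim8}).
For Clifford index at most $2$, $R$-triviality was known from \cite{PTW12} and \cite{AB25}.
Failure of $R$-triviality was known for particular forms, of Clifford index $8$ in \cite{Gil97a} and of Clifford index $4$ in \cite{AB25}.
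Part $(c)$ may be compared with \cite[Theorem~2]{Mer96}, refined in \cite{BR26}, which concerns involutions of nontrivial discriminant.
For symplectic involutions of degree $8$ and index at most $2$, the group is always $R$-trivial \cite{Arc26}, whereas in index $4$ total decomposability cannot be omitted \cite[Cor.~9]{BMT04}.

The proofs use the variety of vectors on which the underlying hermitian form takes a scalar multiple of a fixed value.
This is an intersection of about $d^2/2$ quadrics.
For $(a)$ we project it from a linear subspace given by a Hurwitz--Radon family.
For $(b)$ we replace the linear subspace by a subvariety of odd degree, built from a tower of $\PP^1$-bundles modelled on Rost's chain lemma \cite{Ros98}.
For $(c)$ we combine Gille's norm principle with an incompressibility argument in the manner of Karpenko; compare \cite{KZ13}.

\section{Similitudes and hermitian forms}

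Our references are \cite{KMRT98} for involutions and \cite{EKM08} for quadratic forms, Chow groups and motives.
For a $K$-algebra with involution $(A,\s)$, we write $\Sim(A,\s)$ and $\Iso(A,\s)$ for the algebraic groups of similitudes and of isometries.
A superscript $+$ denotes the identity component, whose elements are called \emph{proper}.
The group $\Iso^+(A,\s)$ is rational, by the Cayley transform.

The multiplier of a similitude $g$ is $\mu(g)=\s(g)g$.
The multipliers of all similitudes form a subgroup $\G(A,\s)$ of $\mg{K}$, and those of the proper ones form a subgroup $\G^+(A,\s)$.
Let $\Hyp(A,\s)$ be generated by the norm groups of the finite extensions of $K$ over which $\s$ is hyperbolic, and put
\[\HH(A,\s)=\sq{K}\Hyp(A,\s).\]
For a finite extension $L/K$, the norm maps $\HH(A_L,\s_L)$ into $\HH(A,\s)$.

\begin{thm}[Merkurjev]\label{T:Mer}
For every field extension $F/K$, the multiplier induces an isomorphism
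$\PSim^+(A,\s)(F)/R\simeq\G^+(A_F,\s_F)/\HH(A_F,\s_F)$.
\end{thm}
\begin{proof}
See \cite[Theorem 1]{Mer96}.
\end{proof}

\begin{prop}\label{P:improper}
Let $\s$ be orthogonal and $\deg A$ even. If $(A,\s)$ has an improper similitude $g$, then $A$ is Brauer equivalent to $(\disc(\s),\mu(g))_K$.
In particular, $\G(A,\s)=\G^+(A,\s)$ if $\disc(\s)$ is trivial.
\end{prop}
\begin{proof}
See \cite[Theorem 13.38]{KMRT98}. In the split case there exist improper isometries, which gives the last statement.
\end{proof}

\begin{prop}\label{P:odd}
Let $\psi$ be an odd-dimensional quadratic form and $(C,\gamma)$ a $K$-algebra with involution.
Then $\Ad(\psi)\otimes(C,\gamma)$ is hyperbolic if and only if $(C,\gamma)$ is, and the two have the same group of multipliers.
\end{prop}
\begin{proof}
See \cite[Prop.~2.3]{AB26}.
\end{proof}

From now on $(A,\s)$ and $(B,\tau)$ are as in \eqref{E:td}, and
\[N=\deg B=2^n,\qquad d=\ind B=\ind A.\]
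If $n=0$, then $\PSim^+(A,\s)=\Iso^+(A,\s)$ is rational, so we assume that $n\geq 1$.
If $\tau$ is orthogonal and $n\geq 2$, then $\disc(\tau)$ and $\disc(\s)$ are trivial.

\begin{prop}\label{P:Pfister}
Assume that $\tau$ is not hyperbolic. Then $\tau$ is anisotropic, and it remains so over all extensions of odd degree.
If $\tau$ is orthogonal, then over the function field of the Severi--Brauer variety of $B$ it is adjoint to an anisotropic Pfister form.
\end{prop}
\begin{proof}
Let $F$ be the function field of the variety of right ideals of $B$ of reduced dimension $1$ in the orthogonal case, and of reduced dimension $2$ in the symplectic case.
By the theorems of Karpenko and Tignol \cite[Theorems 1.1 and A.1]{Kar10}, $\tau_F$ is not hyperbolic.
By Becher's theorem \cite[Theorem 1 and Corollary]{Bec08}, $(B,\tau)_F$ is isomorphic to $\Ad(\pi)$, respectively to $\Ad(\pi)\otimes(Q,\can_Q)$, for a Pfister form $\pi$ and a quaternion algebra $Q$.
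Such an involution is anisotropic or hyperbolic, so $\tau_F$ is anisotropic.
Finally, nonhyperbolic involutions remain nonhyperbolic in odd degree \cite[Cor.~6.16]{KMRT98}.
\end{proof}

\begin{prop}\label{P:reduction}
If $\PSim^+(B,\tau)$ is rational, then so is $\PSim^+(A,\s)$.
If $n\geq 2$, then $\PSim^+(A,\s)$ is $R$-trivial if and only if $\G(B_F,\tau_F)=\HH(B_F,\tau_F)$ for all field extensions $F/K$.
\end{prop}
\begin{proof}
The second statement follows from Theorem~\ref{T:Mer} and Propositions \ref{P:improper} and \ref{P:odd}.
For the first, embed $B$ into $A$ by $x\mapsto 1\otimes x$.
As $\dim\psi$ is odd, this maps improper isometries to improper ones. Hence
\[M=\Iso^+(A,\s)/\Iso^+(B,\tau)=\Iso(A,\s)/\Iso(B,\tau)=\PSim^+(A,\s)/\PSim^+(B,\tau).\]
Let $F=K(M)$.
The generic fibre of $\Iso(A,\s)\to M$ is a torsor given by a hermitian form $\la b\ra$ over $(B,\tau)_F$ with $\psi\otimes\la b\ra\simeq\psi\otimes\la 1\ra$.
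By Proposition~\ref{P:odd}, $\la b,-1\ra$ is hyperbolic, so $\la b\ra\simeq\la 1\ra$.
Thus the generic point of $M$ lifts to an isometry over $F$.
If this is improper, then $B_F$ is split by Proposition~\ref{P:improper}, and we multiply it by an improper isometry of $(B,\tau)_F$.

We obtain a rational section of $\Iso^+(A,\s)\to M$.
It shows that $\Iso^+(A,\s)$ is birational to $M\times\Iso^+(B,\tau)$ and that $\PSim^+(A,\s)$ is birational to $M\times\PSim^+(B,\tau)$.
If $\PSim^+(B,\tau)$ is rational, then it is birational to $\Iso^+(B,\tau)$, which is rational of the same dimension.
So $\PSim^+(A,\s)$ is birational to the rational group $\Iso^+(A,\s)$.
\end{proof}

\begin{prop}\label{P:easy}
If $n\leq 2$ or $\tau$ is hyperbolic, then $\PSim^+(B,\tau)$ is rational.
\end{prop}
\begin{proof}
For $n=1$ the group is open in $\PP^1$ or $\PP^3$.
For $n=2$ it is, by \cite[\S15]{KMRT98}, a product of two groups $\mathbf{PGL}_1(Q)$ with $Q$ a quaternion algebra, or the special orthogonal group of a $5$-dimensional form.

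Suppose that $e\in B$ is an idempotent with $\tau(e)=1-e$.
The cocharacter $t\mapsto te+(1-e)$ of $\Sim^+(B,\tau)$ has centraliser $\mathbf{GL}_1(eBe)\times\Gm$, in which a scalar $t$ is the pair $(te,t^2)$.
The quotient of this centraliser by the scalars is rational.
The big cell of $\PSim^+(B,\tau)$ attached to the cocharacter is the product of this quotient with an affine space.
\end{proof}

When $\tau$ is anisotropic, we use the following notation.
We write $B=\End_D(V)$, where $D$ is a central division algebra of degree $d$ and $V$ is a right $D$-vector space, so that $\dim_KV=Nd$.
We choose an involution $\theta$ on $D$ of the same type as $\tau$.
Then $\tau$ is adjoint to an anisotropic hermitian form $h$ on $V$ with respect to $\theta$.
For $v,w\in V$ we set
\[h[v]=h(v,v),\qquad h[v,w]=h(v,w)+h(w,v).\]
These elements lie in the space $\Sym$ of $\theta$-symmetric elements of $D$. We put
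\[k=\dim_K\Sym-1=\begin{cases}\frac12d(d+1)-1&\text{if $\tau$ is orthogonal,}\\ \frac12d(d-1)-1&\text{if $\tau$ is symplectic.}\end{cases}\]
In the next two lemmas, $\tau$ is anisotropic, $v_0\in V$ is nonzero and $s=h[v_0]\in\mg{D}$.

\begin{lem}\label{L:line}
Let $v,w\in V$ and $c,c'\in\mg{K}$ satisfy $h[v]=cs$, $h[w]=c's$ and $h[v,w]\in Ks$. Then $cc'\in\HH(B,\tau)$.
In particular, $\mu(z)\in\HH(B,\tau)$ for every $z\in B$ with $\tau(z)=-z$ and $z^2\in\mg{K}$.
\end{lem}
\begin{proof}
If $v\in Kw$, then $cc'$ is a square.
Otherwise write $h[v,w]=c''s$, and let $t$ be a root of $c+c''T+c'T^2$.
Over $K(t)$ the vector $v+tw$ is nonzero and isotropic.
Hence $K(t)/K$ is a quadratic extension, over which $\tau$ is hyperbolic by Proposition~\ref{P:Pfister}, and $c/c'=\N_{K(t)/K}(t)$.
For the last statement take $v=v_0$ and $w=zv_0$, so that $h[v,w]=0$.
\end{proof}

\begin{lem}\label{L:round}
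Assume that $N\geq 4$ and $N\geq 2d$. Let $F/K$ be a field extension, and let $v\in V_F$ satisfy $h[v]=cs$ with $c\in\mg{F}$.
Then $v=gv_0$ for a proper similitude $g$ of $(B,\tau)_F$, and $\mu(g)=c$.
\end{lem}
\begin{proof}
The vector $(v,v_0)$ is isotropic for $h_F\perp -ch_F$.
The adjoint algebra with involution $\Ad\la 1,-c\ra\otimes(B,\tau)_F$ is a product of quaternion algebras with involution, so it is hyperbolic by Proposition~\ref{P:Pfister}.
Hence $ch_F\simeq h_F$.
By Witt's theorem there is an isometry $g\colon ch_F\to h_F$ with $gv_0=v$, and this is a similitude with multiplier $c$.
If $g$ is improper, then $B_F$ is split by Proposition~\ref{P:improper}.
In that case we compose $g$ with an improper isometry of the orthogonal complement of $v_0$, which is nonzero.
\end{proof}

\section{Armatures and chains}

Each $Q_i$ is generated by two anticommuting elements with squares in $\mg{K}$, each of which is symmetric or skew-symmetric.
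The monomials in these $2n$ elements form a basis $(x_a)_{a\in\mc{A}}$ of $B$, indexed by $\mc{A}=\FF_2^{2n}$, known as an \emph{armature}.
It satisfies
\begin{equation}\label{E:armature}
x_a^2\in\mg{K},\qquad \tau(x_a)=(-1)^{q(a)}x_a,\qquad x_ax_b=(-1)^{\beta(a,b)}x_bx_a,
\end{equation}
where $q$ is a nondegenerate quadratic form on $\mc{A}$ with polar form $\beta$.
The factor $Q_i$ contributes a hyperbolic plane to $q$ if $\tau_i$ is orthogonal, and an anisotropic plane otherwise.
Nondegenerate quadratic spaces over $\FF_2$ are classified by dimension and Arf invariant.
Hence $\mc{A}$ is a sum of $n$ hyperbolic planes if $\tau$ is orthogonal.
If $\tau$ is symplectic, it is the sum of an anisotropic plane and $n-1$ hyperbolic planes.

We first recall the Hurwitz--Radon construction; see \cite{Sha00} for background.

\begin{lem}\label{L:HR}
Let $n\geq 2$. Let $m=2n$, or let $m=9$ if $n=4$ and $\tau$ is orthogonal.
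There exist pairwise anticommuting skew-symmetric elements $z_1,\dots,z_{m-1}$ among the $x_a$.
The space $S=K+Kz_1+\dots+Kz_{m-1}$ has dimension $m$, and $\mu(x)=\tau(x)x$ is a nondegenerate $K$-valued quadratic form on $S$.
\end{lem}
\begin{proof}
For even $l$, let $\mc{E}_l$ be the quadratic space over $\FF_2$ with basis $a_1,\dots,a_l$ such that $q(a_i)=1$ and $\beta(a_i,a_j)=1$ for $i\neq j$. It is nondegenerate.
By the classification, $\mc{A}\simeq\mc{E}_{2n-2}\perp\mc{P}$ for a nondegenerate plane $\mc{P}$.
Choose $b\in\mc{P}$ such that $a_{2n-1}=b+a_1+\dots+a_{2n-2}$ has $q(a_{2n-1})=1$.
Then the elements $z_i=x_{a_i}$ are as required for $m=2n$.

On a sum of $j$ basis vectors of $\mc{E}_8$, the form $q$ vanishes exactly if $j\equiv 0,3\bmod 4$.
So $q$ has $136$ zeros on $\mc{E}_8$, which means that $\mc{E}_8$ is hyperbolic. This gives the case $m=9$.
Finally, $\mu(c_0+\sum c_iz_i)=c_0^2-\sum c_i^2z_i^2$.
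\end{proof}

The dimension of $S$ is only logarithmic in $N$.
We now construct nonlinear families of similitudes whose dimension is linear in $N$.

Let $(\mc{A},q)$ be any nondegenerate quadratic space over $\FF_2$.
A \emph{chain} in $\mc{A}$ is a finite sequence of vectors $a$ with $q(a)=1$.
To a chain we attach a graded $\FF_2$-algebra $\mc{R}$ and a linear map $\lambda$ from $\mc{A}$ to the part of degree $1$ of $\mc{R}$.
The empty chain has $\mc{R}=\FF_2$ and $\lambda=0$.
Appending $a$ to a chain replaces $(\mc{R},\lambda)$ by
\[\mc{R}'=\mc{R}[\eta]/(\eta^2+\lambda(a)\eta),\qquad \lambda'(b)=\lambda(b)+\beta(a,b)\eta.\]
For $\ve\in\FF_2$, let $\ell_\ve(\mc{A})$ be the supremum of all $l\geq 0$ such that $\lambda(b)^l\neq 0$ for some chain and some $b\in\mc{A}$ with $q(b)=\ve$.

We shall use the following identity. If $(\xi+\eta)(\xi+\zeta)=0$ in an $\FF_2$-algebra, then
\begin{equation}\label{E:power}
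\xi^{l+1}=\Big(\sum_{i+j=l}\eta^i\zeta^j\Big)\xi+(\text{a polynomial in $\eta$ and $\zeta$}).
\end{equation}

\begin{lem}\label{L:doubling}
Let $\mc{A}\neq 0$, and let $\mc{P}$ be a hyperbolic plane. Then
\[\ell_\ve(\mc{A}\perp\mc{P})\geq\ell_1(\mc{A})+\ell_\ve(\mc{A})+2\qquad\text{for }\ve\in\FF_2.\]
\end{lem}
\begin{proof}
Chains in $\mc{A}$ are chains in $\mc{A}\perp\mc{P}$, so we may assume that $l=\ell_\ve(\mc{A})$ is finite.
Let $w$ be a chain in $\mc{A}$ for which $\lambda(b)^l\neq 0$, where $q(b)=\ve$.
Let $w_1$ be a chain in $\mc{A}$ for which $\lambda(a)^{l_1}\neq 0$, where $q(a)=1$.
It suffices to show that $\ell_\ve(\mc{A}\perp\mc{P})\geq l_1+l+2$.
Let $e_0,e_1,f$ be the nonzero vectors of $\mc{P}$, with $q(e_1)=1$ and $q(e_0)=q(f)=0$.
We consider the chain
\[w_1,\quad a+f,\quad w,\quad b+f+e_\ve.\]

After $w_1$, the map $\lambda$ vanishes on $\mc{P}$.
The step $a+f$ adjoins $\eta$ with $\eta^2=\lambda(a)\eta$.
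In the resulting ring $\mc{R}_1$ we have $\eta^{l_1+1}=\lambda(a)^{l_1}\eta\neq 0$.
Now $\lambda(f)=0$ and $\lambda(e_\ve)=\eta$, and the steps in $w$ do not change these values.
Let $\mc{R}_2$ be the ring obtained after $w$, and let $\zeta=\lambda(b)\in\mc{R}_2$.

On $\mc{A}$, the step $a+f$ has the same effect as the step $a$.
So $(\mc{R}_2,\lambda|_{\mc{A}})$ is attached to the chain $w_1,a,w$ in $\mc{A}$, and $\zeta^{l+1}=0$ by the definition of $l$.
The $\mc{R}_1$-module $\mc{R}_2$ has as a basis the squarefree monomials in the generators adjoined by $w$.
Modulo the elements of positive degree of $\mc{R}_1$, we recover the pair attached to $w$.
Hence some basis monomial of degree $l$ has coefficient $1$ in $\zeta^l$.
It does not occur in $\zeta^j$ for $j<l$. Therefore its coefficient in
\[\Sigma=\sum_{i+j=l_1+l+1}\eta^i\zeta^j\]
is $\eta^{l_1+1}$, and $\Sigma\neq 0$.

The last step adjoins $\eta'$ with $\eta'^2=(\zeta+\eta)\eta'$, after which $\lambda(e_\ve)$ equals $\xi=\eta+\eta'$.
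Then $(\xi+\eta)(\xi+\zeta)=0$, and $1,\xi$ is a basis over $\mc{R}_2$.
By \eqref{E:power} we obtain that $\xi^{l_1+l+2}\neq 0$.
\end{proof}

\begin{cor}\label{C:heights}
Let $\mc{A}$ be the space attached to $(B,\tau)$.
If $\tau$ is orthogonal, then $\ell_1(\mc{A})\geq N-2$.
If $\tau$ is symplectic, then $\ell_1(\mc{A})\geq 2N-2$, and $\ell_0(\mc{A})\geq 12$ for $N=8$.
\end{cor}
\begin{proof}
For any plane, $\ell_0$ and $\ell_1$ are at least $0$.
If $a,b$ is a basis of the anisotropic plane, the chain $a,b$ gives $\lambda(a)^2\neq 0$, so $\ell_1\geq 2$ for this plane.
The bounds on $\ell_1$ now follow by induction from Lemma~\ref{L:doubling}.
In the symplectic case the lemma further yields $\ell_0\geq 2+0+2=4$ for $N=4$ and $\ell_0\geq 6+4+2=12$ for $N=8$.
\end{proof}

We write $\Ch$ for the Chow ring modulo $2$.
A \emph{tower} is a $K$-variety obtained from a point by successively forming $\PP^1$-bundles of vector bundles.

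\begin{prop}\label{P:tower}
Let $(\mc{R},\lambda)$ be attached to a chain in the space $\mc{A}$ of $(B,\tau)$.
There exist a tower $Z$ with $\Ch(Z)=\mc{R}$ and, for $a\in\mc{A}$, line bundles $\mc{L}_a$ on $Z$ of class $\lambda(a)$ with linear maps $\mc{L}_a\to B\otimes\mc{O}_Z$, which have the following property.
If $L$ is the residue field of a point of $Z$ and $\tau_L$ is anisotropic, then the images of the fibres of the $\mc{L}_a$ at this point are lines $Ly_a\subseteq B_L$, and the $y_a$ satisfy \eqref{E:armature} over $L$.
\end{prop}
\begin{proof}
For the empty chain take a point and $\mc{L}_a=Kx_a$.
Suppose that $Z$ is constructed and that we append $a$.
Let $Z'=\PP(\mc{O}\oplus\mc{L}_a)$ be the bundle of lines.
The class $\eta$ of $\mc{O}(-1)$ satisfies $\eta^2=\lambda(a)\eta$, so $\Ch(Z')=\mc{R}'$.
The inclusion $\mc{O}(-1)\subseteq\mc{O}\oplus\mc{L}_a$ gives a map $\mc{O}(-1)\to B\otimes\mc{O}_{Z'}$.
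If $\beta(a,b)=1$, we set $\mc{L}'_b=\mc{O}(-1)\otimes\mc{L}_b$ and map it to $B\otimes\mc{O}_{Z'}$ by multiplication.
Otherwise we set $\mc{L}'_b=\mc{L}_b$.

Consider a point of $Z'$ with residue field $L$ such that $\tau_L$ is anisotropic.
The fibre of $\mc{O}(-1)$ has as its image the line through a nonzero element $t=c+c'y_a$.
We have $\tau(t)=c-c'y_a$ and $t\tau(t)\in L$, and $t\tau(t)\neq 0$ by anisotropy.
The new elements are $y'_b=ty_b$ if $\beta(a,b)=1$ and $y'_b=y_b$ otherwise.
In the first case $y_bt=\tau(t)y_b$, and in the second $y_b$ commutes with $t$.
The relations \eqref{E:armature} for the $y'_b$ follow.
\end{proof}

\begin{lem}\label{L:zeros}
Let $\mc{L}$ be a line bundle on a tower $Z$ with $c_1(\mc{L})^l\neq 0$ in $\Ch(Z)$.
Then any $l$ global sections of $\mc{L}$ have a common zero of odd degree over $K$.
\end{lem}
\begin{proof}
The common zero locus supports a cycle of class $c_1(\mc{L})^l$.
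By the projective bundle theorem, the degree pairing on $\Ch(Z)$ is perfect.
Intersecting with a suitable class, we obtain a zero-cycle of odd degree on that locus.
\end{proof}

\section{Rationality in index at most \texorpdfstring{$4$}{4}}

In Lemma~\ref{L:surjective} and Theorem~\ref{T:rational} we assume that $\tau$ is anisotropic, that $n\geq 3$, and that one of the following holds:
\begin{enumerate}[$(1)$]
\item $n\geq k$;
\item $d=4$, $n\geq 4$ and $\tau$ is orthogonal;
\item $d=4$ and $\tau$ is symplectic.
\end{enumerate}
In each case $N\geq 2d$.
We fix a space $S$ as in Lemma~\ref{L:HR}, of dimension $m=2n$ in case $(1)$ and of dimension $m\geq 9$ in case $(2)$.
In case $(3)$ we keep only $z_1,\dots,z_5$, so that $m=6$.
In all cases $m\geq k$.

Over an algebraic closure of $K$ we can describe $V$ as follows.
We have $B=\End(E)$, and $\tau$ is adjoint to a symmetric or alternating form $b$ on $E$.
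Further, $V=\Hom(U,E)$ with $\dim U=d$.
The space $\Sym$ is identified with the space of bilinear forms on $U$ that have the same symmetry as $b$, and $h[v]$ is the pull-back of $b$ by $v$.

\begin{lem}\label{L:surjective}
There exist $v_0,w\in V$ with $v_0\neq 0$ such that the linear map
\[S\to\Sym/Kh[v_0],\quad x\mapsto h[xv_0,w],\]
is surjective.
\end{lem}
\begin{proof}
We may assume that $k>0$. Then $D\neq K$, so $K$ is infinite.
The pairs $(v_0,w)$ for which $h[v_0]$ is invertible and the map is surjective form an open subset of $V\times V$.
To see that it is nonempty, we pass to an algebraic closure.
Fix $v_0$ with $h[v_0]$ nondegenerate.

The dual of $\Sym$ consists of the tensors $\omega\in U\otimes U$ that have the same symmetry as $b$.
The nonzero tensors annihilating $h[v_0]$, up to scalars, form a projective space $\Omega$ of dimension $k-1$.
Write $\omega=\sum u_i\otimes u_i'$ with as few terms as possible, so that $(u_i)$ and $(u_i')$ are bases of the same subspace $U_\omega$ of $U$.
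Then $\omega$ annihilates the image of our map if and only if
\[\sum_ib(xv_0u_i,wu_i')=0\quad\text{for all }x\in S.\]
This defines a space of vectors $w$ of codimension $m-\dim T_\omega$, where
\[T_\omega=\{x\in S\mid xv_0U_\omega=0\}.\]
Let $\Omega_j$ be the locus in $\Omega$ where $\dim T_\omega=j$.
A general $w$ has the desired property provided that
\begin{equation}\label{E:count}
\dim\Omega_j<m-j\quad\text{whenever $\Omega_j\neq\emptyset$}.
\end{equation}
This holds for $j=0$, as $m\geq k$.

The polar form of $\mu$ on $S$ is $\tau(x)y+\tau(y)x$.
For $x,y\in T_\omega$ this scalar annihilates $v_0U_\omega$, so it is zero.
Hence $T_\omega$ is totally isotropic and $j\leq m/2$.
In case $(1)$ we get $m-j\geq n\geq k$, which proves \eqref{E:count}.

Let now $d=4$ and $j>0$.
Take a nonzero $x\in T_\omega$ and $y\in S$ with $\tau(x)y+\tau(y)x=1$.
For $e,e'\in v_0U_\omega$ we have $e=\tau(x)ye$, whence $b(e,e')=b(ye,xe')=0$.
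So $U_\omega$ is totally isotropic for $h[v_0]$.
In case $(2)$, it lies in a totally isotropic plane.
These planes form a curve, and each carries a $\PP^2$ of symmetric tensors.
Hence $\dim\Omega_j\leq 3<5\leq m-j$.

In case $(3)$, $U_\omega$ is a Lagrangian plane, and it determines $\omega$ up to a scalar.
These planes form an irreducible variety of dimension $3$, so \eqref{E:count} holds for $j\leq 2$.
For $j=3$ we must choose $v_0$ such that $\dim T_\omega\leq 2$ for at least one Lagrangian plane.
The element $z_1z_2z_3$ has a nonzero scalar square and commutes with $z_1,z_2,z_3$.
It has an eigenspace of dimension at least $4$ in $E$.
This is a module over the quaternion algebra generated by $z_1$ and $z_2$, on which $z_3$ acts as a nonzero multiple of $z_1z_2$.
It therefore contains a vector $e$ such that $e,z_1e,z_2e,z_3e$ are linearly independent.
Choose $v_0$ with $h[v_0]$ nondegenerate and $e\in v_0U$.
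A Lagrangian plane $U_\omega$ with $e\in v_0U_\omega$ then has $\dim T_\omega\leq 2$.
\end{proof}

\begin{thm}\label{T:rational}
Under the above hypotheses, $\PSim^+(B,\tau)$ is rational.
\end{thm}
\begin{proof}
Let $v_0$ be as in Lemma~\ref{L:surjective} and $s=h[v_0]$.
Let $P$ be the subvariety of the projective space $\PP(V)$ over $K$ on which $h[v]$ is a nonzero scalar multiple of $s$.
By Lemma~\ref{L:round}, the orbit map $\PSim^+(B,\tau)\to P$ of the point $Kv_0$ is surjective on $F$-points for all $F/K$.
So $P$ is irreducible and the orbit map has a rational section.
The stabiliser of $Kv_0$ is the group of proper isometries of the orthogonal complement of $v_0D$, which is rational.
The group $\PSim^+(B,\tau)$ is birational to the product of $P$ with this stabiliser.
It remains to show that $P$ is rational.

Let $\Phi\colon V\to\Sym/Ks$ be the quadratic map induced by $v\mapsto h[v]$.
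It vanishes on $\Lambda=Sv_0$.
Write $V=\Lambda\oplus V'$, where $V'\neq 0$ because $m<Nd$.
For $y\in\Lambda$ and $w\in V'$ we have
\[\Phi(y+w)=\Phi(w)+h[y,w]\bmod Ks,\]
which is an affine function of $y$.
By Lemma~\ref{L:surjective}, its linear part is surjective for all $w$ in a nonempty open cone $V'_0\subseteq V'\smallsetminus\{0\}$.
The zero set $\mc{Y}$ of $\Phi$ in $\Lambda\times V_0'$ is thus an affine bundle over $V_0'$, of dimension $Nd-k$.
Its image $\PP(\mc{Y})$ in $\PP(V)$ is an affine bundle over an open subset of $\PP(V')$, and hence rational.

Both $P$ and $\PP(\mc{Y})$ are irreducible open subsets of the projective zero set of $\Phi$.
They meet unless $h[v]$ vanishes identically on $\mc{Y}$.
Over an algebraic closure, $h[v]=0$ means that $v\colon U\to E$ has totally isotropic image.
Such maps of rank $j$ form a variety of dimension
\[j(N-j)-\tfrac12j(j\pm1)+jd,\]
with the sign $+$ in the orthogonal case.
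Since $N\geq 2d$, this increases with $j$ for $0\leq j\leq d$, and for $j=d$ it equals $Nd-k-1$.
So $h[v]$ does not vanish on all of $\mc{Y}$, and $P$ is birational to $\PP(\mc{Y})$.
\end{proof}

\begin{cor}\label{C:rational}
Let $(A,\s)$ be totally decomposable. Then $\PSim^+(A,\s)$ is rational in each of the following cases:
\begin{enumerate}[$(i)$]
\item $\s$ is hyperbolic;
\item $d\leq 4$, and $(N,d)\neq(8,4)$ if $\s$ is orthogonal;
\item $n\geq\frac12d(d+1)-1$.
\end{enumerate}
\end{cor}
\begin{proof}
By Propositions \ref{P:odd} and \ref{P:reduction} it suffices to treat $(B,\tau)$.
By Propositions \ref{P:Pfister} and \ref{P:easy} we may assume that $\tau$ is anisotropic and $n\geq 3$.
Then Theorem~\ref{T:rational} applies. Note that $k\leq 2$ if $d\leq 2$.
\end{proof}

\begin{ex}
Over $K=K_0(X_1,\dots,X_6)$, let $Q_1=(X_3,X_4)_K$, $Q_2=(X_5,X_6)_K$ and
\[(A,\s)=\Ad\lla X_1,X_2\rra\otimes(Q_1,\can_{Q_1})\otimes(Q_2,\can_{Q_2}).\]
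Then $\deg A=16$, $\ind A=4$, and $\s$ is an anisotropic orthogonal involution of trivial discriminant.
The group $\PSim^+(A,\s)$ is rational, so \cite[Question~5.4]{AB26} has a negative answer.
\end{ex}

\section{\texorpdfstring{$R$}{R}-triviality in higher index}

For $R$-triviality we are free to pass to extensions of odd degree.
Indeed, if $[L:K]$ is odd and $c\in\mg{K}\cap\HH(B_L,\tau_L)$, then $c^{[L:K]}=\N_{L/K}(c)$ shows that $c\in\HH(B,\tau)$.
This allows us to use the towers of Proposition~\ref{P:tower} in place of the space $S$.

\begin{thm}\label{T:large}
Assume that $\tau$ is orthogonal and $N\geq d^2$, or that $\tau$ is symplectic and $4N\geq d^2$.
Then $\G(B,\tau)=\HH(B,\tau)$.
\end{thm}
\begin{proof}
If $\tau$ is hyperbolic, both groups are $\mg{K}$. So let $\tau$ be anisotropic.
The hypothesis gives $k\leq N-2$ in the orthogonal case and $k\leq 2N-2$ in the symplectic case.
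By Corollary~\ref{C:heights} and Proposition~\ref{P:tower}, there are a tower $Z$ and $a\in\mc{A}$ with $q(a)=1$ and $c_1(\mc{L}_a)^k\neq 0$ in $\Ch(Z)$.

Let $f$ be a similitude of $(B,\tau)$. Fix a nonzero $v_0\in V$ and put $s=h[v_0]$.
The linear map
\[B\to\Sym/Ks,\quad z\mapsto h[zv_0,fv_0],\]
defines $k$ sections of $\mc{L}_a^{-1}$.
By Lemma~\ref{L:zeros} they have a common zero whose residue field $L$ has odd degree over $K$.
By Proposition~\ref{P:Pfister}, $\tau_L$ is anisotropic.
We thus obtain $z\in B_L$ with
\[\tau(z)=-z,\qquad z^2\in\mg{L},\qquad h[zv_0,fv_0]\in Ls.\]
By Lemma~\ref{L:line}, both $\mu(z)$ and $\mu(z)\mu(f)$ lie in $\HH(B_L,\tau_L)$.
So $\mu(f)$ lies in this group, and hence in $\HH(B,\tau)$.
\end{proof}

The only symplectic case with $d\leq 8$ that is not covered is $N=d=8$.
It requires a second tower.

\begin{thm}\label{T:symp8}
If $B$ is a division algebra of degree $8$ and $\tau$ is symplectic, then $\G(B,\tau)=\HH(B,\tau)$.
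\end{thm}
\begin{proof}
We may take $V=D=B$, $\theta=\tau$ and $h(x,y)=\tau(x)y$. Then $k=27$.
By Corollary~\ref{C:heights} there are towers $Z$ and $Z'$ and vectors $a,b\in\mc{A}$ with $q(a)=1$ and $q(b)=0$ such that $\lambda(a)^{14}\neq 0$ in $\Ch(Z)$ and $\lambda'(b)^{12}\neq 0$ in $\Ch(Z')$.
In particular $b\neq 0$.
Let $\xi$ be the class of $\mc{O}(1)$ on the tower $\PP(\mc{L}_a\oplus\mc{L}'_b)$ over $Z\times Z'$.
In $\Ch(Z)\otimes\Ch(Z')$, the sum $\sum_{i+j=26}\lambda(a)^i\otimes\lambda'(b)^j$ is nonzero, as its terms have distinct bidegrees.
Hence $\xi^{27}\neq 0$ by \eqref{E:power}.

Let $f$ be a similitude of $(B,\tau)$. The linear map
\[B\oplus B\to\Sym/K,\quad(z,e)\mapsto\tau(z)f+\tau(f)z-e-\tau(e),\]
defines $27$ sections of $\mc{O}(1)$.
Let $L$ be the residue field of a common zero of odd degree, so that $B_L$ is a division algebra.
We obtain a nonzero pair $(z,e)\in Ly_a\oplus Ly'_b$ with $\tau(z)f+\tau(f)z-2e\in L$.
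Since $b\neq 0$, the element $y'_b$ is not central, so $z\neq 0$.
By Lemma~\ref{L:line}, $\mu(z)\in\HH(B_L,\tau_L)$.
It therefore suffices to show that $g=\tau(z)f$ has its multiplier in $\HH(B_L,\tau_L)$.

The element $p=g+\tau(g)$ lies in the quadratic field $M_0=L(y'_b)$, on which $\tau$ is the identity.
If $p\in L$, we conclude by Lemma~\ref{L:line} applied to the vectors $z$ and $f$.
Otherwise $M_0=L(p)$, and $g$ commutes with $M_0$ because $\tau(g)=\mu(g)g^{-1}$.
If $g\neq\tau(g)$, put $u=g-\tau(g)$, so that $u^2=p^2-4\mu(g)$.
If $g=\tau(g)$, put $u=y'_{a'}$ for some $a'\in\mc{A}$ with $q(a')=1$ and $\beta(a',b)=0$; this exists because $b^\perp/\FF_2b$ is nondegenerate of dimension $4$.

In both cases $u$ is nonzero and skew-symmetric, commutes with $M_0$, and has its square in $M_0$.
So $M=M_0(u)$ is a field of degree $4$ over $L$ that contains $g$, and $\tau$ induces the nontrivial automorphism of $M/M_0$.
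The elements of $\mg{M}$ whose norm to $M_0$ is a scalar are the $L$-points of a $3$-dimensional torus of similitudes.
Its image in $\PSim^+(B_L,\tau_L)$ is a torus of dimension $2$, which is rational by Voskresenski\u{\i}'s theorem \cite[\S4.9]{Vos98}.
The class of $g$ is therefore $R$-trivial, and $\mu(g)\in\HH(B_L,\tau_L)$ by Theorem~\ref{T:Mer}.
\end{proof}

\begin{cor}\label{C:Rtrivial}
Let $(A,\s)$ be totally decomposable. Assume that $\s$ is orthogonal and $N\geq d^2$, or that $\s$ is symplectic and either $4N\geq d^2$ or $d\leq 8$.
Then $\PSim^+(A,\s)$ is $R$-trivial.
\end{cor}
\begin{proof}
By Corollary~\ref{C:rational} we may assume that $n\geq 2$.
The hypothesis is preserved under field extensions, so Theorems \ref{T:large} and \ref{T:symp8} verify the criterion of Proposition~\ref{P:reduction}.
\end{proof}

\section{Non-\texorpdfstring{$R$}{R}-triviality in coindex at most \texorpdfstring{$2$}{2}}

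In Lemmas \ref{L:cover} and \ref{L:incompressible} we assume that $\tau$ is orthogonal and anisotropic and that $N=2d\geq 8$.
Thus $\dim_DV=2$.
We fix a nonzero $v_0\in V$ and put $s=h[v_0]$.

We need the following case of Gille's norm principle \cite[Th\'eor\`eme A]{Gil97b}.
Let $\mc{G}'\to\mc{G}$ be a central isogeny of connected reductive groups over a field $F$ with kernel $\{\pm1\}$, and let $\delta\colon\mc{G}(F)\to\mg{F}/\sq{F}$ be the connecting map.
If $L/F$ is finite and separable and $g\in\mc{G}(L)$ is $R$-equivalent to $1$, then $\N_{L/F}(\delta(g))\in\delta(\mc{G}(F))$.

\begin{lem}\label{L:cover}
There is a central isogeny $\Gamma\to\Sim^+(B,\tau)$ of degree $2$ with the following properties.
The torus of scalars lifts to $\Gamma$, the kernel of $\mu\colon\Gamma\to\Gm$ is $\Spin(B,\tau)$, and $\HH(B_F,\tau_F)\subseteq\mu(\Gamma(F))$ for all field extensions $F/K$.
\end{lem}
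\begin{proof}
As $\disc(\tau)$ is trivial, the Clifford algebra of $(B,\tau)$ is a product $C_+\times C_-$.
Since $n\geq 3$, Proposition~\ref{P:Pfister} shows that the function field of the Severi--Brauer variety of $B$ splits both factors.
By Amitsur's theorem, each is split or Brauer equivalent to $B$.
Moreover $[C_+]+[C_-]=[B]$, by \cite[(9.14)]{KMRT98}.
So we may assume that $C_+$ is split and $[C_-]=[B]$.

The variety of maximal totally isotropic subspaces has two components $X_+$ and $X_-$.
We label them so that $C_\pm$ is the Tits algebra of the weight defining $X_\pm$.
Then $C_\pm$ is split by every field over which $X_\pm$ has a point; see \cite{MT95}.
We claim that $X_+(L)\neq\emptyset$ whenever $\tau_L$ is hyperbolic.
Indeed, if $X_-(L)\neq\emptyset$, then $B_L$ is split, and a hyperbolic quadratic form has maximal totally isotropic subspaces in both families.

A point of $X_+(L)$, together with a totally isotropic complement, defines a cocharacter $\omega$ of $\Sim^+(B,\tau)$ over $L$.
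Here $\omega(t)$ is multiplication by $t$ on the subspace and the identity on the complement, so $\mu(\omega(t))=t$.
Over a separable closure all these cocharacters are conjugate.
In a suitable hyperbolic basis, the cocharacters of the diagonal torus are the tuples $(a_1,\dots,a_d;c)$ of integers, acting on the $i$th hyperbolic pair with weights $a_i$ and $c-a_i$, and $\omega=(1,\dots,1;1)$.

Consider the sublattice of index $2$ on which $\sum a_i$ is even.
As $d$ is even, it contains $\omega$ and the cocharacter $(1,\dots,1;2)$ of scalars.
Its intersection with $\{c=0\}$ is the coroot lattice.
Since the group is of inner type, this sublattice defines a central isogeny $\Gamma\to\Sim^+(B,\tau)$ over $K$.
The scalars and all the cocharacters $\omega$ lift to $\Gamma$, and the kernel of $\mu$ on $\Gamma$ is $\Spin(B,\tau)$.

The multiplication map $\Spin(B,\tau)\times\Gm\to\Gamma$ is a central isogeny of degree $2$, whose connecting map is $\mu$ modulo squares.
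Let $L/F$ be a finite extension with $\tau_L$ hyperbolic, and let $t\in\mg{L}$.
We have to show that $\N_{L/F}(t)\in\mu(\Gamma(F))$.
Purely inseparable extensions have odd degree, so by Proposition~\ref{P:Pfister} we may assume that $L/F$ is separable.
The element $\omega(t)\in\Gamma(L)$ is $R$-equivalent to $1$ and has multiplier $t$.
As $\sq{F}\subseteq\mu(\Gamma(F))$, the norm principle gives the result.
\end{proof}

Let $t$ be an indeterminate, and let $W$ be the $K(t)$-variety of vectors $v$ with $h[v]=ts$.
It is a twisted form of the variety of orthonormal $d$-frames in dimension $2d$, so it is geometrically irreducible.

\begin{lem}\label{L:incompressible}
Every rational map $W\dashrightarrow W$ over $K(t)$ is dominant and of odd degree.
\end{lem}
\begin{proof}
Let $Y$ be the smooth projective variety of totally isotropic $D$-lines for the form $\tilde h=h\perp\la -ts\ra$ over $K(t)$.
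Sending $v$ to the line through $(v,1)$ identifies $W$ with a dense open subset of $Y$.
The form $\tilde h$ is a subform of $\la 1,-t\ra\otimes h$.
The latter is anisotropic over $K(t)$, as one sees by comparing degrees in $t$.
By Proposition~\ref{P:Pfister} it remains anisotropic in odd degree, so all closed points of $Y$ have even degree.

Let $F=K(t)(Y)$.
This is the function field of the $K$-variety on which $h[v]$ is a nonzero scalar multiple of $s$, and $v_0$ is a smooth $K$-point of that variety.
Hence $D_F$ is a division algebra, and it remains so over extensions of $F$ of odd degree.
The space of $\tilde h_F$ decomposes as $I_+\oplus I_0\oplus I_-$, where $I_\pm$ are isotropic lines and $I_0$ is their orthogonal complement, a nondegenerate line.
Let $\Gm$ act on these summands with weights $1,0,-1$.

By \cite[\S3]{Bro05}, the Chow motive of $Y_F$ is a direct sum of shifts of the motives of the components $Y_i$ of the fixed locus, which are smooth and projective.
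Over an extension of $F$ of odd degree, a stable $D$-line is one of $I_+,I_0,I_-$, and $I_0$ is not isotropic.
The points $I_+$ and $I_-$ are the source and the sink of the action, and they contribute the Tate motives $\mathbb{Z}$ and $\mathbb{Z}(\dim Y)$.
On every other component $Y_i$, all closed points have even degree.

Let $f\colon Y\dashrightarrow Y$ be a rational map, with $\deg f=0$ if $f$ is not dominant, and let $\alpha$ be the closure of its graph.
The trace of an endomorphism of the motive of a smooth projective variety is the degree of its intersection with the diagonal.
Hence the trace of $\alpha$ is even.
We now compute it over $F$, as the sum of the traces on the above summands.
On the two Tate motives these are the degrees of $\alpha$ over the two factors of $Y\times Y$, that is, $1$ and $\deg f$.
On any other summand the trace is the degree of a zero-cycle on $Y_i$, so it is even.
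Thus $1+\deg f$ is even.
\end{proof}

\begin{lem}\label{L:spinor}
Let $\pi$ be an anisotropic quadratic form of dimension $2^n\geq 4$ over a field $F$ of characteristic different from $2$, and let $\vf$ be a subform of dimension $2^{n-1}$.
Then the generic fibre of $\Spin(\pi)\to\SO(\pi)/\SO(\vf)$ has no closed point of odd degree.
\end{lem}
\begin{proof}
Let $F_0$ be the function field of $\Spin(\pi)$, and let $g_0\in\SO(\pi)(F_0)$ be the image of the generic point.
As $\Spin(\pi)$ has a smooth rational point, $\pi_{F_0}$ is anisotropic.
Let $x$ be a vector of $2^n$ indeterminates and $F_1=F_0(x)$.
Let $e$ be a nonzero vector over $F$.
Denoting reflections by $\rho$, we put $g=\rho_e\rho_xg_0\in\SO(\pi)(F_1)$.
Since $g$ specialises to $g_0$, it lies over the generic point of $\SO(\pi)/\SO(\vf)$.

Suppose that the generic fibre has a point of odd degree.
Then, over some extension $L/F_1$ of odd degree, $g$ is the product of an element of trivial spinor norm and an element of $\SO(\vf)(L)$.
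Taking spinor norms, we see that $\pi(e)\pi(x)$ is a square times a product of nonzero values of $\vf_L$.

Consider the discrete valuation of $F_1$ given by the irreducible polynomial $\pi(x)$.
Its residue field is purely transcendental over $F_0(\pi)$.
Since $\dim\vf\leq 2^{n-1}<\dim\pi$, Hoffmann's separation theorem \cite[Theorem 26.5]{EKM08} shows that $\vf$ is anisotropic over this field.
As $[L:F_1]$ is odd, the valuation has an extension to $L$ with odd ramification index and odd residue degree.
By Springer's theorem, $\vf$ is anisotropic over the residue field of this extension.
All nonzero values of $\vf_L$ therefore have even valuation, while $\pi(e)\pi(x)$ has odd valuation.
This is a contradiction.
\end{proof}

\begin{thm}\label{T:negative}
Let $(A,\s)$ be totally decomposable, with $\s$ orthogonal and not hyperbolic.
If $8\leq N\leq 2d$, then $\PSim^+(A,\s)$ is not $R$-trivial.
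\end{thm}
\begin{proof}
By Propositions \ref{P:odd} and \ref{P:Pfister}, $\tau$ is anisotropic.
If $N=d$, we replace $K$ by the function field of the variety of right ideals of $B$ of reduced dimension $N/2$.
This reduces the index to $N/2$.
It keeps $\tau$ anisotropic, by Proposition~\ref{P:Pfister}, because that variety is rational over every splitting field of $B$.
As $R$-triviality is preserved under field extensions, we may thus assume that $N=2d$.

Suppose that $\PSim^+(A,\s)$ is $R$-trivial.
Let $\Gamma_t$ be the fibre of $\mu\colon\Gamma\to\Gm$ over $t\in K(t)$, and consider the morphism
\[\gamma\colon\Gamma_t\to W,\quad g\mapsto gv_0.\]
By Lemma~\ref{L:round}, $t$ is a multiplier over the function field of $W$.
By Proposition~\ref{P:reduction} and Lemma~\ref{L:cover}, $\Gamma_t$ has a point over this field.
So there is a rational map $W\dashrightarrow\Gamma_t$.
Its composite with $\gamma$ has odd degree, by Lemma~\ref{L:incompressible}.
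Hence the generic fibre of $\gamma$ has a closed point of odd degree, and this remains true over every extension of $K(t)$.

We extend scalars to $F=K'(\sqrt t)$, where $K'$ is the function field of the Severi--Brauer variety of $B$.
The extension $F/K'$ is purely transcendental.
So, by Proposition~\ref{P:Pfister}, $\tau_F$ is adjoint to an anisotropic quadratic form $\pi$ of dimension $N$.
The orthogonal complement of $v_0D$ corresponds to a subform $\vf$ of dimension $N-d=N/2$.
Multiplication by the scalar $\sqrt t$ identifies $\gamma_F$ with the map $\Spin(\pi)\to\SO(\pi)/\SO(\vf)$.
This contradicts Lemma~\ref{L:spinor}.
\end{proof}

Together with Corollary~\ref{C:rational}, this gives the following classification.

\begin{cor}\label{C:class}
Let $(A,\s)$ be totally decomposable. Assume that $d\leq 4$, or that $\s$ is orthogonal and $N\leq 16$.
Then the following are equivalent:
\begin{enumerate}[$(i)$]
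\item $\PSim^+(A,\s)$ is rational.
\item $\PSim^+(A,\s)$ is $R$-trivial.
\item $\s$ is symplectic or hyperbolic, or $N\leq 4$, or $N\geq 4d$.
\end{enumerate}
\end{cor}
\begin{proof}
Rational groups are $R$-trivial, and $(ii)$ implies $(iii)$ by Theorem~\ref{T:negative}.
Assume $(iii)$, with $\s$ not hyperbolic.
Then $d\leq 4$, and $(N,d)\neq(8,4)$ if $\s$ is orthogonal.
So Corollary~\ref{C:rational} applies.
\end{proof}

\begin{cor}\label{C:dim8}
Let $\vf$ be an $8$-dimensional quadratic form of trivial discriminant over $K$.
If $\vf$ is isotropic or its Clifford algebra has index at most $2$, then $\PSim^+(\vf)$ is rational.
Otherwise $\PSim^+(\vf)$ is not $R$-trivial.
\end{cor}
\begin{proof}
By \cite[Prop.~5.1]{AB26}, we have $\PSim^+(\vf)\simeq\PSim^+(A,\s)$, where $(A,\s)$ is totally decomposable of degree $8$, $\s$ is orthogonal, and $A$ is Brauer equivalent to the Clifford algebra of $\vf$.
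This group is isotropic if and only if $\vf$ is isotropic, and also if and only if $\s$ is isotropic, that is, hyperbolic.
Now apply Corollary~\ref{C:class}.
\end{proof}

The bound $N\geq d^2$ in Corollary~\ref{C:Rtrivial} is thus optimal for $d=4$.
We do not know whether it is optimal in higher index.
The smallest undecided cases are $(N,d)=(32,8)$ for orthogonal involutions and $(N,d)=(16,16)$ for symplectic ones.

\begin{qu}
Let $(A,\s)$ be totally decomposable and not hyperbolic, with $d\geq 8$.
If $\PSim^+(A,\s)$ is $R$-trivial, does $(A,\s)$ satisfy the hypothesis of Corollary~\ref{C:Rtrivial}?
\end{qu}

\end{document}
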